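\documentclass{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{OpenProb}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cantor sets of chaotic flow rates]{Cantor sets of chaotic flow rates in the Belousov-Zhabotinsky reaction model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this paper is to prove, without computer assistance, that the Györgyi-Field model of the Belousov-Zhabotinsky reaction can be chaotic.
The published rate constants are kept and an interval of flow rates is prescribed.
For an open set of the remaining parameters, the model has a horseshoe at every flow rate of this interval.
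Moreover, there is a subinterval in which every magnification shows both a periodic window and a Cantor set of positive measure of flow rates with a strange attractor.
For these parameters, both open problems of Nagyová, Jansík and Lampart have affirmative answers.
The proof shows that the Poincaré map converges smoothly to an explicit unimodal map.
The parameters are obtained asymptotically, and the particular values used in earlier simulations are not covered.
\end{abstract}

\maketitle

\section{Introduction}

The Belousov-Zhabotinsky reaction (BZ reaction) is the standard example of a chemical oscillator.
Its mechanism was established in \cite{FKN} and condensed into the Oregonator in \cite{FN}.
Aperiodic behavior in a continuous-flow stirred-tank reactor (CSTR) was reported in \cite{SGH}.
To account for such behavior, Györgyi and Field \cite{GF} derived from the mechanism a system of three equations (GF model), controlled by the flow rate $k_f$.

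Nagyová, Jansík and Lampart \cite{NJL} simulated the GF model for $k_f\in[3\times10^{-4},5\times10^{-4}]$.
They found regular and chaotic flow rates interlaced in three successive magnifications.
They asked whether this interval contains a Cantor set of flow rates with chaos, and a Cantor set of flow rates with regular movement.

\medskip

To the best of our knowledge, chaos in the GF model has not been proved for any parameters.
Rigorous results on chemical chaos concern other systems.
Strange attractors were found in two coupled Brusselators in \cite{DIR}.
Formal reaction networks were designed to reproduce known chaotic equations in \cite{ST,Plesa}.
The closest result in form is due to Caby \cite{Caby}.
With computer assistance he found a homoclinic tangency in the Rössler system, and deduced strange attractors for a set of parameters of positive measure.

\medskip

This work gives an analytic proof of chaos for the GF model itself, with its published rate constants and a suitable composition of the reactor.
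The interlacing of chaotic and regular flow rates is obtained at all levels of magnification.

The geometric mechanism is known.
In a relaxation oscillator, a tangency between the slow flow and the curve on which the fast jumps land folds the return map.
This was used by Deng \cite{Deng} and by Guckenheimer, Wechselberger and Young \cite{GWY}, who also studied smooth convergence of return maps through a fold.
What is new is a regime of the GF model in which the mechanism occurs and the limit map is explicit, together with the analysis of that map.
The oscillation ends at the singularity of a square-root rate law, so the convergence is proved directly.
The last step uses the theory of homoclinic tangencies \cite{New,Rob,MV,PT}, as in \cite{Caby}.

\medskip

Section \ref{sec:model} recalls the reaction scheme, and Section \ref{sec:math} rescales its equations.
The main theorem is stated and proved in Section \ref{sec:results}.
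Its limitations are discussed in Section \ref{sec:concl}.

\section{The Györgyi-Field reaction model}\label{sec:model}

The scheme of \cite{GF} has the seven steps listed in Table \ref{tab}.
The intermediates are $X=\mathrm{HBrO_2}$, $Y=\mathrm{Br^-}$, $Z=\mathrm{Ce^{4+}}$ and bromomalonic acid $V$.
The concentrations $A$ of bromate, $H$ of hydrogen ions, $M$ of malonic acid and $C$ of total cerium are constant.
The factors $\alpha$ and $\beta$ are adjustable parameters of the model.
The simulations in \cite{NJL} use
\begin{equation}\label{classical}
A=0.1,\quad H=0.26,\quad M=0.25,\quad C=0.000833,\quad \alpha=666.7,\quad \beta=0.3478 .
\end{equation}

\begin{table}[h]
\caption{The GF scheme (concentrations in mol/l, time in seconds).}\label{tab}
\begin{tabular}{l l l}
\hline\noalign{\smallskip}
Step & Rate & Rate constant\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$Y+X+H\to2V$ & $r_1=k_1HYX$ & $k_1=4.0\times10^6$\\
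$Y+A+2H\to V+X$ & $r_2=k_2AH^2Y$ & $k_2=2.0$\\
$2X\to V$ & $r_3=k_3X^2$ & $k_3=3000$\\
$0.5X+A+H\to X+Z$ & $r_4=k_4A^{1/2}H^{3/2}(C-Z)X^{1/2}$ & $k_4=55.2$\\
$X+Z\to0.5X$ & $r_5=k_5XZ$ & $k_5=7000$\\
$V+Z\to Y$ & $r_6=\alpha k_6ZV$ & $k_6=0.09$\\
$Z+M\to$ & $r_7=\beta k_7MZ$ & $k_7=0.23$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

\section{Mathematical model}\label{sec:math}

With bromide at its quasi-steady value $Y=r_6/(k_1HX+k_2AH^2+k_f)$, the GF model is
\begin{equation}\label{GF}
\begin{aligned}
\dot X&=-r_1+r_2-2r_3+\tfrac12r_4-\tfrac12r_5-k_fX,\\
\dot Z&=r_4-r_5-r_6-r_7-k_fZ,\\
\dot V&=2r_1+r_2+r_3-r_6-k_fV .
\end{aligned}
\end{equation}
The system in \cite{NJL} is a linear rescaling of \eqref{GF}.
The vector field is analytic in the open positive octant, which contains all the trajectories considered below.

A different rescaling is needed here. Put $m=\beta k_7M$, $p=\alpha k_6$ and
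\[
c=\frac{pC}{m},\quad b=\frac{k_2AH^2}{m},\quad \eps=\frac{2p}{k_1H},\quad
\kappa=\frac{k_f}{m},\quad \mu=1+\kappa,\quad \gamma=\frac{k_4^2}{k_1k_2},\quad B=\sqrt{\gamma b}.
\]
In the variables $\xi=2pX/m$, $z=pZ/m$, $v=pV/m$ and the time $mt$, system \eqref{GF} becomes
\begin{equation}\label{S}
\begin{aligned}
\xi'&=q-2\phi zv-\kappa\xi-p^{-1}\left(k_3\xi^2+\tfrac12k_5\xi z\right),\\
z'&=q-(v+\mu)z-\tfrac12p^{-1}k_5\xi z,\\
v'&=(\theta z-\kappa)v+\tfrac14p^{-1}k_3\xi^2,
\end{aligned}
\end{equation}
where
\[
\sigma=\sqrt{\xi/\eps},\qquad q=B(c-z)\sigma,\qquad
\phi=\frac{\sigma^2-b}{\sigma^2+b+\kappa},\qquad
\theta=\frac{\sigma^2-\kappa}{\sigma^2+b+\kappa}.
\]
For fixed $k_1,\dots,k_7$ and $\beta$, the positive numbers $b,c,\eps,m,p$ can be chosen independently. Indeed,
\begin{equation}\label{inverse}
\alpha=\frac p{k_6},\qquad H=\frac{2p}{k_1\eps},\qquad M=\frac m{\beta k_7},\qquad
C=\frac{cm}p,\qquad A=\frac{bm}{k_2H^2}
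\end{equation}
defines a diffeomorphism of $(0,\infty)^5$.

\section{Main results}\label{sec:results}

A \emph{strange attractor} is a compact invariant set that has a dense orbit, attracts a nonempty open set, and supports an ergodic Sinai-Ruelle-Bowen (SRB) measure.
This measure has a positive Lyapunov exponent and gives the time averages for a set of initial conditions of positive Lebesgue measure.

\begin{theorem}\label{main}
Let $k_1,\dots,k_7$ and $\beta$ be any positive numbers, and let $0<k_-<k_+$.
There is a nonempty open set $\mathcal U\subset(0,\infty)^5$ such that the following holds for each $(A,H,M,C,\alpha)\in\mathcal U$.
\begin{itemize}
\item[(a)] For every $k_f\in[k_-,k_+]$, the model \eqref{GF} has a hyperbolic periodic orbit with a transversal homoclinic orbit. Hence it has a horseshoe and positive topological entropy.
\end{itemize}
Moreover, there is a nonempty open interval $J\subset[k_-,k_+]$ with the following properties.
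\begin{itemize}
\item[(b)] Every nonempty open subinterval of $J$ contains a Cantor set of positive Lebesgue measure of flow rates for which \eqref{GF} has a strange attractor.
\item[(c)] The flow rates for which \eqref{GF} has an exponentially stable periodic orbit contain an open and dense subset of $J$. In particular, they contain a Cantor set of positive measure in every such subinterval.
\item[(d)] For a residual set of $k_f\in J$ there are infinitely many stable periodic orbits.
\end{itemize}
\end{theorem}

The theorem applies to the constants of Table \ref{tab}, to $\beta=0.3478$ and to the interval $[3\times10^{-4},5\times10^{-4}]$.
In the proof we set
\begin{equation}\label{regime}
b=e^{-2L},\qquad \kappa=\lambda/L,
\end{equation}
where the scaled flow rate $\lambda$ runs through a compact interval $\Lambda\subset(0,\infty)$.
The parameters are fixed in the following order: $c$ small, $L$ large, $\eps$ small, $p$ large.
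Maps are said to converge \emph{smoothly} if they converge in $C^r$ for every $r$, jointly in the initial point and the parameter.
By the Arzelà-Ascoli theorem, this follows from pointwise convergence together with uniform bounds on the derivatives of each order.

\subsection{The limit interval map}

Let
\[
\Psi(v)=v-1+\ln v,\qquad h(v)=v-\ln v .
\]
For $c\ge0$ and $v>0$, let $\hat v\ge1$ be the solution of $h(\hat v)=h(v)+c$.
Define maps of $\R$ by
\begin{equation}\label{limitmap}
F_c(\Psi(v))=\Psi(\hat v),\qquad f_{c,\delta}=F_c-\delta\qquad(\delta>0).
\end{equation}
Whenever $\hat v>1$,
\begin{equation}\label{slope}
F_c'(\Psi(v))=\frac{\hat v+1}{\hat v-1}\cdot\frac{v-1}{v+1}.
\end{equation}
So for $c>0$ the map $F_c$ is analytic, and its only critical point is a nondegenerate minimum at $0$.

The map $F_0$ has a corner at $0$, and $F_0(x)=x$ for $x\ge0$.
If $c=0$ and $v<1$, the logarithmic mean of $v$ and $\hat v$ equals $1$.
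Their geometric mean is smaller, so $v\hat v<1$.
By \eqref{slope}, this inequality is equivalent to
\[
F_0'(x)<-1\qquad(x<0).
\]
Also $F_0'(0-)=-1$, because $h$ has a nondegenerate minimum at $1$.
As $c\to0$, the maps $F_c$ tend to $F_0$ locally uniformly, and smoothly on compact sets not containing $0$.

Let $u(\delta)$ be a repelling periodic point of a family $f_\delta$, and put
\begin{equation}\label{Delta}
\Delta(x,\delta)=f_\delta^N(x)-u(\delta)
\end{equation}
for $x\ne u(\delta)$ in a local unstable interval of $u(\delta)$.
A zero of $\Delta$ is called a \emph{regular homoclinic point} if $\Delta_x\ne0$.
It is called a \emph{generic homoclinic fold} if $\Delta_x=0$, $\Delta_{xx}\ne0$ and $\Delta_\delta\neq0$.

\begin{proposition}\label{prop1}
There is $\delta_*>0$ with the following property.
Let $\Lambda\subset(0,\infty)$ be a compact interval with $\delta_*$ in its interior.
For all small $c>0$, the family $\lambda\mapsto f_{c,c+\lambda}$ has a regular homoclinic point for every $\lambda\in\Lambda$.
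It also has a generic homoclinic fold at a parameter that tends to $\delta_*$ as $c\to0$.
\end{proposition}

The proof uses the standard renormalization of tent-like maps, see \cite{MS}.
Analyticity is used to obtain transversality, in the spirit of \cite{Tak}.

\begin{proof}
\emph{Step 1: tents.}
Write $f=f_{0,\delta}$.
A \emph{tent} is the restriction $g$ of an iterate $f^N$ to a compact interval $T$, with endpoints $a,a'$ and with $0$ in its interior, such that
\[
0\notin f^i(T)\quad(0<i<N),\qquad g(a)=g(a')=a,\qquad g'(a)>0,\qquad \inf_{T\setminus\{0\}}|g'|>1 .
\]
After a reflection we may assume $a<0<a'$.
Then $g$ increases on $[a,0]$ and decreases on $[0,a']$.
The tent is called \emph{low}, \emph{full} or \emph{high} if $g(0)<a'$, $g(0)=a'$ or $g(0)>a'$, respectively.
Estimating $g(0)-a$ on both branches shows that it is low if $\sup|g'|<2$, and high if $\inf|g'|>2$.

Suppose that $g$ is not high.
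Since $g(0)-a>|a|$, we have $g(0)>0$.
So there is a fixed point $u\in(0,a')$, and $u<g(0)$.
Let $u_1\in(a,0)$ satisfy $g(u_1)=u$.
Then $g([u_1,u])=[u,g(0)]\subset(0,a']$.
Hence $\mathcal Rg=g^2|_{[u_1,u]}$ is again a tent, with slopes between $(\inf|g'|)^2$ and $(\sup|g'|)^2$ in absolute value.

To start the construction, let $a\in(-\delta,0)$ be the fixed point of $f$ and let $a'=a+\delta$.
Then $f([a,a'])=[-\delta,a]$, so $g_0=f^2|_{[a,a']}$ is a tent.
The lower bound on the slopes is squared at each step.
Thus for every $\delta>0$ some $\mathcal R^ng_0$ is high.
On the other hand, $\sup|g_0'|\to1$ as $\delta\to0$.
Thus for each fixed $n$ the tents $g_0,\dots,\mathcal R^ng_0$ are all low when $\delta$ is small.

\emph{Step 2: regular homoclinic points.}
A high tent has a point $x\in(a,0)$ with $g(x)=a'$, and so $g^2(x)=a$.
The preimages of $x$ under the increasing branch tend to $a$.
Hence for every $\delta>0$ the map $f_{0,\delta}$ has a regular homoclinic point whose orbit avoids $0$.

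\emph{Step 3: a homoclinic orbit through the corner.}
Choose $n_0$ such that $\mathcal R^{n_0}g_0$ is high at $\delta=1$.
The set of $\delta$ for which $g_0,\dots,\mathcal R^{n_0}g_0$ are all low is open, contains all small $\delta$, and omits $1$.
Let $(0,\delta_0)$ be its first component.
At $\delta_0$, the first of these tents that is not low is full, by continuity.
Denote it by $g$, also for nearby $\delta$.

Its points $a,a',u$ and the function $d(\delta)=g^2(0)-a$ are analytic near $\delta_0$, because $f(0)=-\delta$ and the other orbit segments involved avoid $0$.
We have $d>0$ to the left of $\delta_0$, and $d(\delta_0)=0$.
Hence on a short interval $[\delta_1,\delta_0)$, for some integer $l\ge1$,
\begin{equation}\label{order}
d\asymp(\delta_0-\delta)^l,\qquad |d'/d|\asymp(\delta_0-\delta)^{-1}.
\end{equation}

Let $u_n$ be the $n$-th preimage of $u$ under the increasing branch.
On $[\delta_1,\delta_0]$ the numbers $u_n-a$ are positive and uniformly exponentially small in $n$.
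The derivatives $\partial_\delta u_n$ are bounded, since the inverse branch is a uniform contraction.
The ratio $(u_n-a)/(u_{n+1}-a)$ is the mean of $g'$ over $[a,u_{n+1}]$, so its logarithm has a bounded $\delta$-derivative.
Therefore
\begin{equation}\label{linear}
\partial_\delta\ln(u_n-a)=O(n).
\end{equation}
For large $n$, the equation $d=u_n-a$ has a solution $\delta_*\in(\delta_1,\delta_0)$ by the intermediate value theorem.
By \eqref{order}, $|d'/d|$ is exponentially large in $n$ at $\delta_*$.
Comparison with \eqref{linear} shows that the solution is simple.
Fix such an $n$.
Then $g^{n+2}(0)-u$ has a simple zero at $\delta_*$, and at this parameter the orbit of $0$ never returns to $0$.

Let $\rho$ be the inverse of the decreasing branch.
The inequality $\rho(0)<g(0)$ holds at $\delta_0$, and so at $\delta_*$ if $n$ was taken large.
Then $\rho$ is a contraction of $[0,\rho(0)]$ into $(0,\rho(0)]$, and $\rho^i(0)\to u$.

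We have found $x_*\neq u$ close to $u$, and integers $N_1,N_2$, such that $f^{N_1}(x_*)=0$ at $\delta_*$ and $f^{N_2}(0)-u$ has a simple zero at $\delta_*$.
The orbit of $x_*$ meets $0$ exactly once.

\emph{Step 4: small $c>0$.}
The homoclinic points of Step 2 persist for $(c,\delta)$ near each point of $\{0\}\times\Lambda$.
Compactness gives the first assertion.

Since $f_{c,\delta}(0)=F_c(0)-\delta$, the function $f_{c,\delta}^{N_2}(0)-u$ converges in $C^1$ near $\delta_*$ as $c\to0$.
So its simple zero persists, and so does the preimage $x_*$ of $0$.
Take $N=N_1+N_2$ in \eqref{Delta}.
Because $F_c'(0)=0$, we get $\Delta_x=0$ and $\Delta_\delta=\partial_\delta(f_{c,\delta}^{N_2}(0)-u)\ne0$.
Finally, $\Delta_{xx}$ is a nonzero multiple of $F_c''(0)\ne0$.
\end{proof}

\subsection{The quiescent phase}

In this subsection and the next, $c>0$ is fixed, \eqref{regime} holds, and the terms with $p^{-1}$ are dropped from \eqref{S}.
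We refer to this as the case $p=\infty$.
In terms of $\sigma$, the first equation is
\begin{equation}\label{fast}
\eps\sigma'=W-\tfrac12\eps\kappa\sigma,\qquad
W=\tfrac12B(c-z)-zv\,\Phi(\sigma),\qquad \Phi=\phi/\sigma .
\end{equation}
The derivative $\Phi'$ has the sign of $-\sigma^4+(\kappa+4b)\sigma^2+b(b+\kappa)$.
So $\Phi$ increases up to a nondegenerate maximum at a point $\sigma_f$, and then decreases to $0$.
The numbers $\sigma_f^2/\kappa$ and $\phi_f=\phi(\sigma_f)$ are smooth functions of $b/\kappa$, equal to $1$ and $1/2$ at $b/\kappa=0$.

The critical manifold $W=0$ is thus attracting for $\sigma<\sigma_f$ and has a fold at $\sigma_f$.
On it $q=2\phi zv$, so the reduced flow is
\begin{equation}\label{reduced}
z'=-\bigl(\mu+(1-2\phi)v\bigr)z,\qquad v'=(\theta z-\kappa)v .
\end{equation}

\begin{lemma}\label{quiet}
Let $v_0$ run through a compact interval in $(0,\infty)$.
For large $L$, the quantity $E=(c-z)/(zv)$ has a positive time derivative along the orbit of \eqref{reduced} starting at $(c,v_0)$, up to and including the fold.
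The orbit reaches the fold at a point $(z_-,v_-)$ with $z_-\asymp\sqrt{b\kappa}$.
As $L\to\infty$,
\[
z_-\to0,\qquad \Psi(v_-)\to\Psi(v_0)-c-\lambda
\]
smoothly in $(v_0,\lambda)$.
\end{lemma}

\begin{proof}
Parametrize the attracting branch by $v$ and $j=\phi/b\in[0,\phi_f/b]$.
Solving for $\sigma$ and using $W=0$ gives
\[
E=\frac{2j}{\sqrt\gamma}\sqrt{\frac{1-bj}{1+(b+\kappa)j}},\qquad
z=\frac c{1+vE},\qquad
\theta=1-\frac{b+2\kappa}{2b+\kappa}(1-bj).
\]
As $E=2\Phi/B$, it increases with $j$. Moreover,
\[
1+E\gtrsim\sqrt{1+j},\qquad 0\le E_j\le\frac Ej\lesssim\frac{1+E}{1+j},
\]
and $E\asymp(b\kappa)^{-1/2}$ at the fold.
From \eqref{reduced},
\[
E'=(v^{-1}+E)\bigl(\mu+(1-2\phi)v\bigr)+E(\kappa-\theta z).
\]
On the attracting branch, $2\phi-1$ and $\theta$ are bounded above by $O(b/\kappa)$.
So, as long as $v$ stays in a fixed compact subset of $(0,\infty)$,
\begin{equation}\label{dt}
E'\asymp1+E,\qquad \frac{dt}{dj}=\frac{E_j}{E'}\lesssim\frac1{1+j},\qquad z\lesssim\frac1{\sqrt{1+j}} .
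\end{equation}

Put $\Omega=v-1+\mu\ln v-z-\kappa\ln z$. Then
\[
\Omega'=(v+\mu)(1+\theta)z-2\phi v(z+\kappa),\qquad 1+\theta=O(\phi+b/\kappa).
\]
By \eqref{dt}, the total variation of $\Omega$ is at most a constant times
\[
\int_0^{1/b}\left(\frac{bj+b/\kappa}{\sqrt{1+j}}+\kappa bj\right)\frac{dj}{1+j}
\lesssim\sqrt b+\frac b\kappa+\kappa\longrightarrow0 .
\]
Initially $\Omega=\Psi(v_0)-c+o(1)$.
Along the orbit $\sqrt{b\kappa}\lesssim z\le c$, and $-\kappa\ln\sqrt{b\kappa}\to\lambda$ by \eqref{regime}.
Hence $\Psi(v)$ stays within $o(1)$ of $[\Psi(v_0)-c-\lambda,\Psi(v_0)]$.
By continuation, this justifies the assumption on $v$.
At the fold $\Omega=\Psi(v_-)+\lambda+o(1)$, which gives the limit.

It remains to bound the derivatives. We have
\[
\frac{dv}{dj}=(\theta z-\kappa)\,v\,\frac{E_j}{E'} .
\]
Since $\partial_\lambda\kappa=\kappa/\lambda$, the derivatives in $(v,\lambda)$ of $\theta$, $E$, $E_j$, $z$ and $E'$ are respectively $O(1)$, $O(E)$, $O(E/j)$, $O(z)$ and $O(1+E)$.
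So the right-hand side and each of its derivatives in $(v,\lambda)$ is
\[
O\left(\frac{\kappa+(1+j)^{-1/2}}{1+j}\right).
\]
The integral of this bound over $[0,1/b]$ is bounded, because $\kappa\ln(1/b)=2\lambda$.
Gronwall's inequality now bounds the derivatives of $v$ at $\phi=1/4$.
On the remaining interval $\phi\in[1/4,\phi_f]$, both $dv/d\phi$, as a function of $(\phi,v,\lambda)$, and the endpoint $\phi_f$ have bounded derivatives.
Thus $v_-$ has bounded derivatives.
The formula for $z$ shows that the derivatives of $z_-$ are $O(z_-)$.
\end{proof}

\subsection{The Poincaré map}

On the plane $\xi=\eps$, that is $\sigma=1$, introduce the coordinates
\[
x=\Psi(v)-c-\lambda,\qquad y=(c-z)/w_0,
\]
where $w_0>0$.
Let $P_\lambda$ send a point of this plane to the next crossing of the plane with $\xi'<0$.

\begin{proposition}\label{prop2}
Let $I\subset\R$ be a compact interval and let $\varrho>0$.
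There are $L$, $w_0$ and $\eps_0$ such that, for $p=\infty$ and $0<\eps<\eps_0$, the maps $P_\lambda$ form a smooth family of embeddings of $I\times[-1,1]$, and
\[
\bigl\|P_\lambda(x,y)-(f_{c,c+\lambda}(x),0)\bigr\|_{C^3(I\times[-1,1]\times\Lambda)}<\varrho .
\]
As $\eps\to0$, the second component of $P_\lambda$ tends to $0$ in $C^3$.
\end{proposition}

Two tools are used. The first is the following consequence of Fenichel's theory \cite{Fen,Jones}.

\begin{itemize}
\item[(F)] Consider a smooth system $ew'=G_2(w,\zeta,e)$, $\zeta'=G_1(w,\zeta,e)$ and a compact family of initial points.
Suppose that their layer orbits tend to a normally attracting part of the critical manifold.
Suppose also that the reduced orbits stay in this part until, after a positive time, they cross a section transversally.
Then, as $e\to0$, the transition map converges smoothly to the singular one.
The velocity $w'$ at the exit point converges smoothly to its value for the reduced flow.
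\end{itemize}
The last assertion holds because the exit point is exponentially close, with its derivatives, to a slow manifold that depends smoothly on $e$.

The second tool covers the two places where normal hyperbolicity fails.

\begin{lemma}\label{bounds}
Consider a family of solutions, on an interval $[\tau_0,\tau_1]$, of
\[
\frac{d\zeta}{d\tau}=\ell_1(\tau)G_1(\tau,\zeta,Q),\qquad
\frac{dQ}{d\tau}=\ell_2(\tau)G_2(\tau,\zeta,Q),
\]
where $\zeta\in\R^3$, $Q\in\R$, $\ell_1,\ell_2\ge0$ and $\int\ell_1\le K$.
Suppose that along these solutions $\partial_QG_2\le-1/K$, and that the derivatives of $G_1,G_2$ in $(\zeta,Q)$ of orders $1,\dots,r$ are bounded by $K$.
Suppose that the derivatives of the initial values with respect to the parameters of the family, of orders $1,\dots,r$, are bounded by $K$.
Then the same derivatives of the solutions are bounded by a constant depending only on $K$ and $r$.
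\end{lemma}

\begin{proof}
Use induction on the order. A derivative $(\tilde\zeta,\tilde Q)$ of a given order satisfies
\[
\frac{d\tilde\zeta}{d\tau}=\ell_1(\partial_\zeta G_1\tilde\zeta+\partial_QG_1\tilde Q+R_1),\qquad
\frac{d\tilde Q}{d\tau}=\ell_2(\partial_\zeta G_2\tilde\zeta+\partial_QG_2\tilde Q+R_2).
\]
Here $R_1,R_2$ involve only lower derivatives of the solution, so they are bounded.
The quantity $|\tilde Q|$ cannot increase while it exceeds $K|\partial_\zeta G_2\tilde\zeta+R_2|$.
Hence $|\tilde Q(\tau)|\lesssim1+\sup_{[\tau_0,\tau]}|\tilde\zeta|$.
Insert this into the first equation and apply Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Fix a large $L$ and then a small $w_0$.
We follow one oscillation as $\eps\to0$.
Constants may depend on $L$ unless stated otherwise.
Throughout, $\zeta=(z,v,\lambda)$ and $\lambda'=0$.

\emph{Step 1: the slow drift.}
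If $w_0$ is small, then $W<0$ for all $\sigma$ between the attracting branch and $1$.
So the layer orbit descends from $\sigma=1$ to this branch.
By Lemma \ref{quiet} and smooth dependence on the initial value of $j$, the reduced orbit reaches the fold with $E'>0$.
It does so at a point $(z_-,v_-)$ that depends smoothly on the initial point.
Put $s=\sigma-\sigma_f$.
For each small $s_0>0$, statement (F) applies up to the section $s=-s_0$.

\emph{Step 2: the fold.}
Write $\partial_sW=sW_1$ and $\partial_\zeta W\cdot\zeta'=W_2$.
The functions $W_1,W_2$ of $(s,\zeta)$ are smooth and independent of $\eps$.
They are positive near the fold points reached in Step 1, because $\Phi''(\sigma_f)<0$ and $W_2=\frac12BzvE'$ there.

Put $S=W/\eps$ and $\chi=\kappa\sigma/2$. By \eqref{fast}, $s'=S-\chi$. With $s$ as the independent variable,
\[
\frac{d\zeta}{ds}=\frac{\zeta'}{S-\chi},\qquad
\eps\frac{dS}{ds}=sW_1+\frac{W_2}{S-\chi}.
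\]
Let $n(s)$ solve
\[
\eps\,dn/ds=s+1/n,\qquad n(-s_0)=1/s_0 .
\]
Its derivative vanishes at $-s_0$, and at any zero of the derivative the second derivative equals $1/\eps$.
So $n$ increases.
It follows that $1/n\le s_0$ and $sn\ge-1$, and also $n(s_0)\ge s_0^2/(2\eps)$.
For $Q=S/n$ we obtain
\begin{equation}\label{foldeq}
\frac{d\zeta}{ds}=\frac1n\cdot\frac{\zeta'}{Q-\chi/n},\qquad
\eps n^2\frac{dQ}{ds}=sn(W_1-Q)-Q+\frac{W_2}{Q-\chi/n}.
\end{equation}

Since $sn\ge-1$, the last right-hand side is at least $W_2/(Q-\chi/n)-W_1$ when $Q\le W_1$, and at most this quantity when $Q\ge W_1$.
So an interval $[Q_-,Q_+]$, with $Q_->0$ small and $Q_+$ large, is forward invariant.
It can be chosen independently of $\eps$ and of small $s_0$, and then $\chi/n\le Q_-/2$.
By (F), the value $Q(-s_0)$ converges smoothly to $W_2/W_1+s_0\chi$, which lies inside this interval.
Hence $s'>0$, and $\zeta$ changes by $O(s_0^2)$ on $[-s_0,s_0]$.
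In particular, $\zeta$ stays where $W_1$ and $W_2$ are positive.

The $Q$-derivative of the last right-hand side in \eqref{foldeq} is
\[
-(1+sn)-\frac{W_2}{(Q-\chi/n)^2}\le-\frac{1+|sn|}K
\]
for some constant $K$. All its derivatives in $(\zeta,Q)$ are $O(1+|sn|)$.
So Lemma \ref{bounds} applies with $\ell_1=1/n$ and $\ell_2=(1+|sn|)/(\eps n^2)$.
It bounds the derivatives of $\zeta$ at $s=s_0$ uniformly in $\eps$.

At $s=s_0$ we have $W=\eps nQ\ge Q_-s_0^2/2$, and $W$ increases with $\sigma$ beyond the fold.
So the passage from there to $\sigma=1$ is a regular perturbation of the layer flow, and changes $\zeta$ by $O(\eps)$ with all derivatives.
As $s_0$ is arbitrarily small, the values of $(z,v)$ at $\sigma=1$ tend to $(z_-,v_-)$.
The bounds obtained with one fixed $s_0$ make this convergence smooth.

\emph{Step 3: ignition, $\eps\le\xi\le c/8$.}
As long as $0<z\le2z_-+2\xi$ and $v\le2v_-$, we have $q\ge Bc\sigma/2$.
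The other terms of $\xi'$ and $z'$ are
\[
O(z_-+\xi)=O(B\sqrt\kappa+\sigma\sqrt\eps),
\]
with constants independent of $L$.
They are at most $q/2$ if $L$ is large and $\eps$ is small.
Then $\xi'\ge q/2$ and $0\le dz/d\xi\le2$, so the bound on $z$ persists.
Moreover,
\[
\frac{dz}{d\xi}-1=\frac{2\phi zv+\kappa\xi-(v+\mu)z}{\xi'},\qquad
\frac{dv}{d\xi}=\frac{(\theta z-\kappa)v}{\xi'} .
\]
Both expressions are $O(1/\sigma)=O(\sqrt{\eps/\xi})$, and so are their derivatives in $\zeta$.
The integral of this bound over $\xi$ is $O(\sqrt\eps)$.
So the bound on $v$ persists, and at $\xi=c/8$ the pair $(z,v)$ converges smoothly to $(z_-+c/8,v_-)$.

\emph{Step 4: the oxidized phase.}
Put $w=c-z$, $\eta=\xi+w$ and $e=\sqrt\eps$. Then
\[
ew'=-Bw\sqrt{\eta-w}+e(v+\mu)z,\qquad
\eta'=\bigl(\mu+(1-2\phi)v\bigr)z-\kappa\xi,\qquad
v'=(\theta z-\kappa)v .
\]
For $\xi$ bounded away from $0$, this system is smooth in $e$, and $\phi=\theta=1$ at $e=0$.
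The critical manifold $w=0$ is normally attracting.
The layer orbit lands on it at $\xi=c-z_-$, $v=v_-$.
The reduced flow is
\begin{equation}\label{upper}
\xi'=c(\mu-v)-\kappa\xi,\qquad v'=(c-\kappa)v .
\end{equation}

If $\kappa=z_-=0$, then $\xi+h(v)$ is constant, $v$ increases, and $\xi$ is concave in time.
So $\xi$ reaches $0$ transversally, at the value $v_+>1$ given by
\begin{equation}\label{vplus}
h(v_+)=h(v_-)+c .
\end{equation}
For large $L$, the orbit of \eqref{upper} therefore also reaches $\xi=0$ transversally.
Its exit value $v_+$ depends smoothly on $(z_-,v_-,\kappa)$, and $v_+-1$ has a positive lower bound independent of $L$.
For each small $\xi_0>0$, statement (F) applies up to the descending crossing of $\xi=\xi_0$.
There $w'\to0$, so $q=(v+\mu)z-w'$ converges smoothly to $(v+\mu)c$.

\emph{Step 5: extinction, $\xi_0\ge\xi\ge\eps$.}
Put
\[
\tau=\ln(\xi_0/\xi),\qquad D=-\xi'=2\phi zv+\kappa\xi-q,\qquad D_0=\bigl((2\phi-1)v-\mu\bigr)z+\kappa\xi .
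\]
Treat $q$ as an additional unknown. Differentiating $q=B(c-z)\sqrt{\xi/\eps}$ gives
\begin{equation}\label{ext}
\frac{dq}{d\tau}=-\frac q2+\frac{B\xi^{3/2}}{\sqrt\eps}\Bigl(1-\frac{D_0}D\Bigr),\qquad
\frac{dz}{d\tau}=\xi\Bigl(\frac{D_0}D-1\Bigr),\qquad
\frac{dv}{d\tau}=\xi\,\frac{(\theta z-\kappa)v}D .
\end{equation}
For $\sigma\ge1$ we have $\phi=1-O(1/L)$.
So there are $d>0$ and a neighborhood of $(z,v)=(c,v_+)$ in which
\[
D_0\ge3d,\qquad |(v+\mu)z-(v_++\mu)c|<d .
\]
Let $q_*=(v_++\mu)c+d$.
Since $D-D_0=(v+\mu)z-q$, we have $D\ge d$ for $q\in[0,q_*]$, and this interval is forward invariant.
It contains the initial value of $q$ if $\xi_0$ and $\eps$ are small.
Thus $(z,v)$ changes by $O(\int\xi\,d\tau)=O(\xi_0)$, and stays in the neighborhood.

The $q$-derivative of $1-D_0/D$ is $-D_0/D^2$, which is negative and bounded away from $0$.
So Lemma \ref{bounds} applies to \eqref{ext} with $Q=q$, $\ell_1=\xi$ and $\ell_2=1+B\xi^{3/2}/\sqrt\eps$.
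It bounds the derivatives of $(z,v)$ at $\xi=\eps$.
As $\xi_0$ is arbitrarily small, $(z,v)$ tends to $(c,v_+)$ there, and the convergence is smooth.

\emph{Step 6: conclusion.}
The trajectory crosses $\xi=\eps$ downwards only at its two ends, and both crossings are transversal.
Hence $P_\lambda$ is a smooth embedding.
As $\eps\to0$, it converges smoothly to $(T_L(x,w_0y,\lambda),0)$, where $T_L=\Psi(v_+)-c-\lambda$ is a smooth function that does not depend on $w_0$.
For $y=0$, Lemma \ref{quiet} gives $\Psi(v_-)\to x$ and $z_-\to0$ as $L\to\infty$.
By \eqref{vplus} and \eqref{limitmap}, $T_L(x,0,\lambda)$ therefore converges smoothly to $f_{c,c+\lambda}(x)$.
It remains to choose $L$ large, then $w_0$ small, and then $\eps_0$ small.
\end{proof}

\subsection{Horseshoes, strange attractors, and periodic windows}

The following theorem collects known results.

\begin{theorem}\label{known}
Let $P_\lambda$ be a $C^\infty$ family of surface diffeomorphisms with a periodic saddle $O_\lambda$ whose multipliers satisfy $|\nu_s\nu_u|<1$.
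Suppose that $O_{\lambda_0}$ has a quadratic homoclinic tangency that unfolds generically.
Suppose also that the multipliers satisfy the finitely many nonresonance conditions that give the smooth linearization required in \cite[Section 2]{MV}.
Then every neighborhood of $\lambda_0$ contains:
\begin{itemize}
\item[(i)] a set of positive measure of parameters with a strange attractor \cite{MV,BY,BV,WY};
\item[(ii)] for each $n$, an interval of parameters with a hyperbolic sink of period greater than $n$ \cite{Rob}, \cite[Chapter 3]{PT};
\item[(iii)] an open interval with a dense set of parameters at which $O_\lambda$ has a generically unfolding quadratic homoclinic tangency \cite{New,Rob}, \cite[Chapter 6]{PT}.
\end{itemize}
\end{theorem}

The nonresonance conditions are open, and they hold when $\ln|\nu_s|/\ln|\nu_u|$ is irrational.
The invariant sets lie near the closure of the orbit of tangency, so the theorem applies to Poincaré maps.
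A strange attractor of a Poincaré map suspends to a strange attractor of the flow.
See \cite[Section 3]{Caby} for an account of (i) in this setting.

\begin{proof}[Proof of Theorem \ref{main}]
Let $k_*=(k_-+k_+)/2$, and let $\delta_*$ be given by Proposition \ref{prop1}.
Put $\Lambda=[\delta_*k_-/k_*,\delta_*k_+/k_*]$.
Fix $c>0$ so small that the proposition applies and the homoclinic fold occurs in the interior of $\Lambda$.

The map $f_{c,c+\lambda}$ is unimodal and bounded below by $-c-\lambda$.
Also $f_{c,c+\lambda}(x)-x\to-\lambda$ as $x\to\infty$.
So there is a compact interval $I$ that is mapped into its own interior for every $\lambda\in\Lambda$, and whose interior contains the homoclinic orbits of Proposition \ref{prop1}.
Apply Proposition \ref{prop2} to $I$ with a small $\varrho$.
Then $P_\lambda$ maps $I\times[-1,1]$ into its interior.

A repelling periodic point $u$ of $f=f_{c,c+\lambda}$ gives a hyperbolic periodic point $(u,0)$ of the map $(x,y)\mapsto(f(x),0)$.
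Its local unstable manifold lies in $y=0$, and its local stable manifold lies in $x=u$.
Local invariant manifolds depend continuously on the map, even if the map is not invertible \cite[Section 5]{HPS}.
So $P_\lambda$ has a nearby saddle with $|\nu_s\nu_u|<1$.
Its local manifolds are graphs $y=\omega^u(x,\lambda)$ and $x=\omega^s(y,\lambda)$, where $\omega^u$ and $\omega^s$ are $C^2$-close to $0$ and $u(\lambda)$.
Put
\[
(x_N,y_N)=P_\lambda^N(x,\omega^u(x,\lambda)),\qquad \tilde\Delta(x,\lambda)=x_N-\omega^s(y_N,\lambda).
\]
Then $\tilde\Delta$ is $C^2$-close to the function $\Delta$ of \eqref{Delta}.

A regular homoclinic point of $f$ thus gives a zero of $\tilde\Delta$ with $\tilde\Delta_x\ne0$.
This is a transversal homoclinic point of $P_\lambda$.
By compactness, one choice of $\varrho$ serves all $\lambda\in\Lambda$.

At the generic homoclinic fold, the Jacobian of $(\Delta,\Delta_x)$ in $(x,\lambda)$ is $-\Delta_\lambda\Delta_{xx}\ne0$.
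So the equations $\tilde\Delta=\tilde\Delta_x=0$ have a unique nearby solution, and $\tilde\Delta_{xx}\tilde\Delta_\lambda\ne0$ there.
This is a generically unfolding quadratic homoclinic tangency.
Its parameter depends continuously on $\eps\in(0,\eps_0)$.

At this parameter, $|\nu_u|$ stays in a compact subset of $(1,\infty)$.
The multiplier $\nu_s$ is nonzero, and it tends to $0$ with $\eps$ by the last assertion of Proposition \ref{prop2}.
So $\ln|\nu_s|/\ln|\nu_u|$ is a continuous unbounded function of $\eps$.
Fix an $\eps$ at which it is irrational.

Now set $m=Lk_*/\delta_*$.
Then $\lambda=L\kappa=\delta_*k_f/k_*$ runs through $\Lambda$ as $k_f$ runs through $[k_-,k_+]$.
The trajectory segments defining $P_\lambda$ fill a compact subset of the open octant.
On this set, \eqref{S} depends smoothly on $(b,c,\eps,m,p^{-1})$, including at $p^{-1}=0$.
Transversal homoclinic points over a compact parameter interval persist under $C^3$-small changes of the family.
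So do the generic tangency and the conditions on the multipliers.
All these properties therefore hold on a nonempty open set of $(b,c,\eps,m,p)$ with $p$ finite.
Let $\mathcal U$ be its image under \eqref{inverse}.

Fix a point of $\mathcal U$.
Assertion (a) follows from the Smale-Birkhoff theorem \cite[Chapter 2]{PT}.
Let $J$ be an interval given by Theorem \ref{known}(iii), so close to the tangency that the conditions on the multipliers hold throughout $J$.
Every open subinterval of $J$ contains a tangency to which Theorem \ref{known} applies again.

By (i), such a subinterval contains a set of positive measure of flow rates with a strange attractor.
This set has a compact subset of positive measure that contains no rational number.
Its perfect kernel is a Cantor set of the same measure, which proves (b).

By (ii), for each $n$ the flow rates at which $P_\lambda$ has a hyperbolic sink of period greater than $n$ form an open and dense subset of $J$.
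This proves (c), and the intersection over $n$ gives (d).
\end{proof}

\section{Conclusions}\label{sec:concl}

In a suitable regime, the Poincaré map of the GF model \eqref{GF} is a small perturbation of the explicit map \eqref{limitmap}.
The fold of this map has a chemical meaning.
While the catalyst is fully oxidized, $\mathrm{HBrO_2}$ accumulates if the scaled concentration $v$ of bromomalonic acid is below $1$, and is consumed if it is above $1$.
So both a low and a high value of $v$ at ignition lead to a high value at extinction.

For parameters in $\mathcal U$, both questions of \cite{NJL} are answered affirmatively, with Cantor sets of positive measure.
The interlacing of chaotic and regular flow rates continues through arbitrarily many magnifications inside $J$.
In particular, the flow rates in $J$ with no stable periodic orbit form a nowhere dense set.

The result has two limitations.
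First, $\mathcal U$ is obtained from successive limits, with $H$ and $\alpha$ large and $A$ and $C$ small.
It is not claimed to contain the values \eqref{classical}, or any composition attainable in a laboratory.
For the values \eqref{classical}, the questions of \cite{NJL} remain open.
Second, the strange attractors are those created near homoclinic tangencies.
They may be small, and they may coexist with stable periodic orbits.
This leads to the following problems.

\begin{OpenProb}
Does the GF model with the values \eqref{classical} have a generically unfolding quadratic homoclinic tangency for some $k_f\in[3\times10^{-4},5\times10^{-4}]$?
\end{OpenProb}

\begin{OpenProb}
For parameters in $\mathcal U$, is there a set of flow rates of positive measure for which a single strange attractor attracts almost every point of $I\times[-1,1]$?
\end{OpenProb}

\end{document}
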